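\documentclass[oneside,11pt]{amsart}
\usepackage[a4paper]{geometry}
\usepackage{amsmath,amssymb,amsthm,enumerate}
\numberwithin{equation}{section}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{proposition}[thm]{Proposition}
\newtheorem{corollary}[thm]{Corollary}
\newcommand{\Tr}{\operatorname{Tr}}
\newcommand{\E}{\mathbb E}
\newcommand{\n}{\mathsf n}
\newcommand{\T}{\mathsf T}
\newcommand{\cA}{\mathcal A}
\newcommand{\cL}{\mathcal L}
\newcommand{\cS}{\mathcal S}
\newcommand{\cP}{\mathcal P}

\begin{document}

\title[Optimal times for quantum Ornstein--Uhlenbeck semigroups]{Optimal times for hypercontractivity and reverse hypercontractivity of quantum Ornstein--Uhlenbeck semigroups}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Sun, Xu and Zhang found the order of the optimal hypercontractive time of the Ko--Park quantum Ornstein--Uhlenbeck semigroups. We show that one explicit formula gives the exact time from $L_p$ to $L_q$ for $1<p\le 2\le q$ and the exact time for the reverse inequality for $q<0<p<1$. The latter comes from a reverse H\"older inequality for Gaussian states with any number of parties and modes, which holds precisely under a condition on the covariance matrix. For the thermal semigroup we also settle the remaining nonzero exponents below one. There the formula fails in general, and the exact condition is a two-point inequality with a negative weight.
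\end{abstract}

\section{Introduction}

Nelson \cite{Ne} proved that the classical Ornstein--Uhlenbeck semigroup with spectral gap $\tau$ is a contraction from $L_p$ to $L_q$, $1<p\le q$, exactly when $e^{2\tau t}\ge (q-1)/(p-1)$. Gross \cite{Gr} linked this to the logarithmic Sobolev inequality. Borell \cite{Bo} found that the same condition governs the reverse inequality, for positive functions and $q\le p<1$. Chen, Dafnis and Paouris \cite{CDP} extended both theorems to several functions of a Gaussian vector.

The quantum Ornstein--Uhlenbeck semigroup was constructed in \cite{CFL} and shown to be hypercontractive in \cite{CS}. Ko and Park \cite{KP} placed it in a family whose members need not commute with the modular group. Sun, Xu and Zhang \cite{SXZ} proved that the optimal time $t_q$ from $L_2$ to $L_q$ satisfies $e^{2\tau t_q}\asymp_\beta q-1$ throughout this family. Our aim is to make their theorem exact and to carry it to exponents below one.

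We first describe the semigroups. Let $a$ be the annihilation operator on $\ell_2(\mathbb N)$, and put $N=a^*a$, $Q=(a+a^*)/\sqrt2$, $P=(a-a^*)/(\sqrt2 i)$ and $W(\zeta)=e^{i(\zeta_1Q+\zeta_2P)}$. Fix $\beta>0$ and the Gibbs state $\rho=(1-e^{-\beta})e^{-\beta N}$. The \emph{Ko--Park semigroups} are the quantum Markov semigroups
\begin{equation}\label{KP}
T_t(W(\zeta))=e^{-\frac14\coth(\beta/2)(|\zeta|^2-|A_t\zeta|^2)}\,W(A_t\zeta),\qquad A_t=\operatorname{diag}(e^{-\tau_1t},e^{-\tau_2t}),
\end{equation}
with the rates $\tau_1,\tau_2>0$ of \cite[Section 2]{SXZ}, up to a change of time scale. Differentiating \eqref{KP} gives the generator displayed in \cite{SXZ}. The spectral gap is $\tau=\min\{\tau_1,\tau_2\}$. The case $\tau_1=\tau_2$ is the semigroup of \cite{CFL}, which we call \emph{thermal}.

For a bounded operator $x$ and $p>0$, let
\[
\|x\|_{p,\rho}=\|\rho^{1/2p}x\rho^{1/2p}\|_p ,
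\]
where $\|\cdot\|_p$ is the Schatten (quasi-)norm. Call $x$ \emph{strictly positive} if $x\ge\varepsilon 1$ for some $\varepsilon>0$. For such $x$ and $p<0$, let $\|x\|_{p,\rho}=\|x^{-1}\|_{-p,\rho}^{-1}$. Exponents are always finite and nonzero, and $p'=p/(p-1)$. The two inequalities under study are
\begin{align}
\|T_tx\|_{q,\rho}&\le\|x\|_{p,\rho}\quad\text{for all } x &&(1<p\le q),\tag{H}\label{H}\\
\|T_tx\|_{q,\rho}&\ge\|x\|_{p,\rho}\quad\text{for all strictly positive } x &&(q\le p<1).\tag{R}\label{R}
\end{align}
The role of $p-1$ is taken by
\[
\phi(p)=\frac{\sinh\big(\frac\beta2(1-\frac1p)\big)}{\sinh\frac{\beta}{2p}} .
\]
This function has the sign of $p-1$, tends to $p-1$ as $\beta\to0$, and satisfies $\phi(p)\phi(p')=1$.

\begin{thm}\label{main}
Let $(T_t)$ be a Ko--Park semigroup. If $1<p\le2\le q$, respectively $q<0<p<1$, then \eqref{H}, respectively \eqref{R}, holds if and only if
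\begin{equation}\label{time}
e^{2\tau t}\ge\frac{\phi(q)}{\phi(p)} .
\end{equation}
At earlier times the inequality fails even if a positive constant factor is allowed.
\end{thm}

In particular $e^{2\tau t_q}=\phi(q)$. Hence the best constants in the main theorem of \cite{SXZ} are $\widetilde c(\beta)=1$ and $\widetilde C(\beta)=\frac2\beta\sinh\frac\beta2$.

The reverse half of Theorem \ref{main} is a case of a result on Gaussian states. All Gaussian states below are centered and have finitely many modes. If $\rho$ is a faithful Gaussian state with covariance matrix $V$ and $p>0$, we write $V^{(p)}$ for the covariance matrix of $\rho^{(p)}=\rho^{1/p}/\Tr\rho^{1/p}$. For $p<0$ we put $V^{(p)}=-V^{(-p)}$.

\begin{thm}\label{holder}
Let $\varrho$ be a Gaussian state of $l$ bosonic systems, with covariance matrix $V$. Assume that its marginals $\rho_1,\dots,\rho_l$ are faithful, with covariance matrices $V_1,\dots,V_l$. Let $0<p_1,\dots,p_l\le1$. Then
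\begin{equation}\label{RH}
\Tr\big(\varrho\,(x_1\otimes\dots\otimes x_l)\big)\ge\prod_{j=1}^l\|x_j\|_{p_j,\rho_j}\quad\text{for all bounded } x_1,\dots,x_l\ge0
\end{equation}
if and only if
\begin{equation}\label{cov}
V\ge V_1^{(p_1)}\oplus\dots\oplus V_l^{(p_l)} .
\end{equation}
If \eqref{cov} fails, then \eqref{RH} fails with every positive constant.
\end{thm}

A \emph{Gaussian channel preserving $\rho$} is a normal unital completely positive map with $T(W(\zeta))=e^{-\frac12\zeta^\T(V-A^\T VA)\zeta}\,W(A\zeta)$ for a real matrix $A$. No symmetry is assumed in the next statement.

\begin{corollary}\label{channel}
Let $T$ be a Gaussian channel preserving a faithful Gaussian state $\rho$, and let $q<0<p<1$. Then $T$ satisfies \eqref{R} if and only if
\begin{equation}\label{crit}
A^\T\big(V-V^{(q)}\big)A\le V-V^{(p)} .
\end{equation}
If $(T_t)$ is a semigroup of such channels with $A_t\to0$, then for every pair $q\le p<1$ the inequality \eqref{R} holds for all large $t$.
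\end{corollary}

One would expect \eqref{time} to give the reverse time for all $q<p<1$, as in Borell's theorem. This is false. For the thermal semigroup we find the correct condition.

\begin{thm}\label{thermal}
Let $\tau_1=\tau_2$ and $t>0$. Put $\mu=e^{-\beta}$, $\eta=e^{-2\tau t}$ and
\[
\kappa(s)=1-\frac{(1-\eta)\mu}{1-\mu}(s-1).
\]
\begin{enumerate}[\rm(i)]
\item For $0<q\le p<1$, \eqref{R} holds if and only if
\begin{equation}\label{two}
\frac{\kappa(s)^q-\mu\big(\kappa(s)+\eta(s-1)\big)^q}{1-\mu}\le\Big(\frac{1-\mu s^p}{1-\mu}\Big)^{q/p}
\end{equation}
for all $s\in[0,\mu^{-1/p})$ with $\kappa(s)>0$.
\item For $q\le p<0$, \eqref{R} is equivalent to \eqref{R} with $(p,q)$ replaced by $(q',p')$, which is covered by {\rm(i)}.
\item For $0<q<p<1$, \eqref{R} implies $\eta^2\le(1-p)/(1-q)$. Consequently \eqref{time} does not imply \eqref{R} when $\beta$ is large.
\end{enumerate}
\end{thm}

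We now compare these results with earlier work. For the thermal semigroup, Beigi and Rahimi-Keshari \cite{BR} found the sharp $p$-logarithmic Sobolev constants for $1\le p\le2$, and Liu, Wan and Wu \cite[Proposition 4.4]{LWW} obtained the exact time in \eqref{H}. Tensor powers are studied in \cite{BM}. The forward half of Theorem \ref{main} is a short step from the thermal case. We include a proof of that known case because it comes with the proof of Theorem \ref{thermal}.

Our main contribution concerns exponents below one. Quantum reverse hypercontractivity was developed in finite dimensions in \cite{CKMT,BDR,Wu}. For Gaussian semigroups, Liu, Wan and Wu \cite{LWW} proved \eqref{R} at large times for $1/2<q<p<1$. They also showed that the $p$-logarithmic Sobolev constant can be negative for $0<p<1/2$, which obstructs Gross's method. Corollary \ref{channel} removes the restriction on the exponents. As far as we know, no sharp reverse time was previously known for these semigroups.

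There is one further departure from the classical theory. The proof of Theorem \ref{holder} shows that \eqref{cov} makes $\varrho$ separable, so no entangled Gaussian state satisfies \eqref{RH}. Correspondingly $\phi(0^\pm)=-e^{\mp\beta/2}$, and passing from a positive to a negative exponent always takes more time than $\beta/(2\tau)$.

We do not determine the exact reverse time when $\tau_1\ne\tau_2$ and $p,q$ have the same sign; in that case we only prove that it is finite. Nor do we treat \eqref{H} when $\tau_1\neq\tau_2$ and $p,q$ lie strictly on the same side of $2$.

Theorem \ref{holder} is the quantum form of the reverse inequality of \cite{CDP} for positive exponents. Its proof uses the random displacements of Werner and Wolf \cite{WW}. It also uses a flow of random tilts along which entropy is bounded by covariance, in the spirit of Eldan's stochastic localization \cite{El}. Theorem \ref{thermal} combines the majorization theorem of De Palma, Trevisan and Giovannetti \cite{DTG} with an induction on sequences.

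Section \ref{pre} collects facts on weighted norms, and Section \ref{key} contains the two key lemmas. Theorems \ref{holder}, \ref{thermal} and \ref{main} are proved in Sections \ref{s4}, \ref{s5} and \ref{s6}.

\section{Preliminaries}\label{pre}

We refer to \cite{Se} for Gaussian states. On $\ell_2(\mathbb N^m)$ let $R(\zeta)=\sum_k(\zeta_{2k-1}Q_k+\zeta_{2k}P_k)$ and $W(\zeta)=e^{iR(\zeta)}$ for $\zeta\in\mathbb R^{2m}$. The Gaussian state with covariance matrix $V$ satisfies $\Tr\rho W(\zeta)=e^{-\zeta^\T V\zeta/2}$. Its \emph{displacement} $\rho[\xi]$ is the conjugate of $\rho$ by the Weyl unitary which multiplies this function by $e^{i\xi\cdot\zeta}$.

Our statements are invariant under Gaussian unitaries acting on each system separately. By Williamson's theorem we may therefore assume that a faithful Gaussian state has the form
\[
\rho=\prod_{k=1}^m(1-e^{-\beta_k})e^{-\beta_kN_k},\qquad\text{so that}\qquad V^{(p)}=\bigoplus_{k=1}^m\tfrac12\coth\tfrac{\beta_k}{2p}\,I_2 .
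\]
Let $\Pi_K$ be the spectral projection of $\sum_kN_k$ for $[0,K]$. A \emph{finite matrix} is an operator with $x=\Pi_Kx\Pi_K$ for some $K$. We write $\langle y,x\rangle_\rho=\Tr(\rho^{1/2}y^*\rho^{1/2}x)$.

\begin{lemma}\label{basic}
{\rm(i)} If $p>0$ and a bounded sequence $x_k$ converges weakly to $x$, then $\|x_k\|_{p,\rho}\to\|x\|_{p,\rho}$.

{\rm(ii)} For strictly positive $x$, $\|x\|_{p,\rho}$ is nondecreasing in $p\in\mathbb R\setminus\{0\}$.
\end{lemma}

\begin{proof}
(i) We have $\|(1-\Pi_K)\rho^{1/2p}\|_{2p}\to0$. By H\"older's inequality, $\rho^{1/2p}x_k\rho^{1/2p}$ is approximated by its compressions to the range of $\Pi_K$, uniformly in $k$. For fixed $K$ these compressions converge.

(ii) For $p>0$ we have $\|x\|_{p,\rho}=\|\rho^{1/2p}x^{1/2}\|_{2p}^2$ and $\|\rho^{1/p}\|_p=1$. For $0<p<r$, apply H\"older's inequality to $\rho^{1/2p-1/2r}\cdot\rho^{1/2r}x^{1/2}$. Negative exponents follow by inversion. For $p,r>0$, H\"older's inequality applied to $\rho^{1/2p+1/2r}=\rho^{1/2p}x^{1/2}\cdot x^{-1/2}\rho^{1/2r}$ gives $\|x\|_{-r,\rho}\le\|x\|_{p,\rho}$.
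\end{proof}

\begin{lemma}\label{dual}
If $r<1$ and $x$ is strictly positive, then $\|x\|_{r,\rho}=\inf_y\langle y,x\rangle_\rho/\|y\|_{r',\rho}$, where $y$ runs over the strictly positive operators.
\end{lemma}

\begin{proof}
The inequality $\langle y,x\rangle_\rho\ge\|x\|_{r,\rho}\|y\|_{r',\rho}$ is symmetric, so we may assume $0<r<1$ to prove it. With $s=-r'$, it is H\"older's inequality for
\[
x^{1/2}\rho^{1/2r}=(x^{1/2}\rho^{1/2}y^{1/2})(y^{-1/2}\rho^{1/2s}).
\]

Conversely, let $x_K$ and $\rho_K$ be the compressions of $x$ and $\rho$ to the range of $\Pi_K$, and put $X_K=\rho_K^{1/2r}x_K\rho_K^{1/2r}$. We have
\[
\langle f,x_K^{-1}\Pi_Kf\rangle=\sup_{g=\Pi_Kg}\big(2\Re\langle f,g\rangle-\langle g,xg\rangle\big),
\]
so $x_K^{-1}\oplus0$ increases to $x^{-1}$. By Lemma \ref{basic}(i), $\Tr X_K^r\to\|x\|_{r,\rho}^r$ for either sign of $r$. Take $y_K=\rho_K^{-1/2r'}X_K^{r-1}\rho_K^{-1/2r'}\oplus1$. Both $\langle y_K,x\rangle_\rho$ and $\|y_K\|_{r',\rho}^{r'}$ equal $\Tr X_K^r+o(1)$. Hence the quotient tends to $\|x\|_{r,\rho}$.
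\end{proof}

\begin{lemma}\label{exp}
Let $p>0$ and $x_k=\min\{e^{R(\zeta)},k\}$. Then $\|x_k\|_{p,\rho}\to\exp(\frac12\zeta^\T V^{(p)}\zeta)$.
\end{lemma}

\begin{proof}
The operator $B=e^{R(\zeta)/2}\rho^{1/2p}$ is Hilbert--Schmidt, and $\rho^{1/2p}x_k\rho^{1/2p}$ increases to $B^*B$. So the limit is $\|BB^*\|_p$. The Weyl relations give
\[
\Tr(BB^*W(\vartheta))=\Tr(\rho^{1/p})\exp\big(\tfrac12(\zeta+i\vartheta)^\T V^{(p)}(\zeta+i\vartheta)\big).
\]
Thus $BB^*$ is $\exp(\frac12\zeta^\T V^{(p)}\zeta)$ times a displacement of $\rho^{1/p}$, and $\|\rho^{1/p}\|_p=1$.
\end{proof}

Finally, let $T$ be a Gaussian channel preserving $\rho$. Let $\Omega=\sum_{\nu}\rho_{\nu\nu}^{1/2}e_\nu\otimes e_\nu$, a product of two-mode squeezed vectors. Then $y\otimes x\mapsto\langle\Omega,(y\otimes Tx)\Omega\rangle$ is a Gaussian state $\varrho_T$ with both marginals equal to $\rho$, and
\begin{equation}\label{choi}
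\Tr\varrho_T(y^\T\otimes x)=\langle y,Tx\rangle_\rho\qquad(y=y^*).
\end{equation}
Transposition in the basis $(e_\nu)$ preserves positivity and the weighted norms. Put
\[
C=\bigoplus_k\frac{I_2}{2\sinh(\beta_k/2)},\qquad\Theta=\bigoplus_k\operatorname{diag}(1,-1),\qquad D_p=V-V^{(p)} .
\]
The covariance matrix $V_T$ of $\varrho_T$ satisfies
\begin{equation}\label{block}
V_T-V^{(q')}\oplus V^{(p)}=\begin{pmatrix}D_{q'}&\Theta CA\\ A^\T C\Theta&D_p\end{pmatrix}.
\end{equation}
On the $k$th mode, $D_p=-\phi(p)\,C$, with $\phi$ formed from $\beta_k$. Hence $CD_{q'}^{-1}C=D_q$, and the Schur complement of $D_{q'}$ in \eqref{block} is $D_p-A^\T D_qA$.

\section{Two key lemmas}\label{key}

\subsection{First key lemma}
The following inequality involves a single system and no semigroup.

\begin{lemma}\label{key1}
Let $\rho$ be a faithful Gaussian state with covariance matrix $V$, and let $0<p\le1$. Let $\xi$ be a centered Gaussian vector with covariance $V-V^{(p)}$. Then for every bounded $x\ge0$,
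\begin{equation}\label{one}
\log\|x\|_{p,\rho}\le\E\log\Tr\big(\rho^{(p)}[\xi]\,x\big).
\end{equation}
\end{lemma}

\begin{proof}
The case $p=1$ is trivial, so let $p<1$. Write $\n(s)=(e^s-1)^{-1}$ and $\gamma_k=\beta_k/p$.

\smallskip
\emph{Step 1: reduction to matrices.} It suffices to prove \eqref{one} for $\Pi_K(x+1/K)\Pi_K$. Indeed, as $K\to\infty$ we may use Lemma \ref{basic}(i) on the left and Fatou's lemma on the right, where the integrands are uniformly bounded above. So assume that $x$ is supported on the range $\cP$ of $\Pi_K$ and is positive definite there.

The commuting operators $a_k$ leave $\cP$ invariant and are nilpotent on it. On $\cP$ define
\[
X=e^{-\sum\gamma_kN_k/2}\,x\,e^{-\sum\gamma_kN_k/2},\qquad E(w)=e^{\sum w_ka_k},\qquad G(u,w)=\log\|E(w)XE(w)^*\|_u ,
\]
for $w\in\mathbb C^m$ and $p\le u\le1$. Both $E(w)XE(w)^*$ and its inverse are polynomials in $w,\bar w$. Hence $G$ is smooth, and $G$ and its derivatives grow at most polynomially in $w$. Clearly
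\begin{equation}\label{start}
\log\|x\|_{p,\rho}=G(p,0)+\frac1p\sum_k\log(1-e^{-\beta_k}).
\end{equation}
For one mode, with $z=(\xi_1+i\xi_2)/\sqrt2$ and $\delta=1-e^{-\gamma}$, normal ordering gives
\[
\rho^{(p)}[\xi]=\delta\,e^{-\delta|z|^2}\,e^{\delta za^*}e^{-\gamma N}e^{\delta\bar za}
\]
as a quadratic form on $\cP$. Since $e^{-\gamma N/2}a=e^{\gamma/2}ae^{-\gamma N/2}$, we obtain, with $w_k=2\sinh(\gamma_k/2)\bar z_k$,
\begin{equation}\label{end}
\log\Tr\big(\rho^{(p)}[\xi]\,x\big)=G(1,w)+\sum_k\big(\log(1-e^{-\gamma_k})-\n(\gamma_k)|w_k|^2\big).
\end{equation}
Here the $w_k$ are independent rotation invariant complex Gaussian variables with $\E|w_k|^2=v_k(1)$, where
\[
v_k(u)=\frac{\n(u\gamma_k)-\n(\beta_k)}{\n'(\gamma_k)} .
\]
The function $v_k$ is increasing and $v_k(p)=0$.

\smallskip
\emph{Step 2: derivatives of $G$.} Fix $(u,w)$. Let $Z$ be the positive multiple of $E(w)XE(w)^*$ for which $\sigma=Z^u$ is a state. Put
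\[
\alpha_k=\Tr\sigma a_k,\qquad b_k=a_k-\alpha_k,\qquad\nu_k=\Tr\sigma b_k^*b_k .
\]
We have $\partial_uG=u^{-2}\Tr\sigma\log\sigma$. The relative entropy of $\sigma$ with respect to the state proportional to $\exp(-\sum u\gamma_kb_k^*b_k)$ is nonnegative. Therefore
\begin{equation}\label{du}
\partial_uG\ge-\frac1{u^2}\sum_k\big(u\gamma_k\nu_k-\log(1-e^{-u\gamma_k})\big).
\end{equation}

Next fix $k$ and drop it from the notation. Use an eigenbasis of $Z$, with eigenvalues $z_i$ and $\sigma_i=z_i^u$. Replacing $w_k$ by $w_k+h$ replaces $Z$ by an operator with the same spectrum as
\[
Z^{1/2}\big(1+ha+\bar ha^*+|h|^2a^*a+\cdots\big)Z^{1/2}.
\]
The omitted terms are multiples of $h^2$ or $\bar h^2$, or have higher order. The second order expansion of $\Tr(\cdot)^u$ gives
\begin{align*}
\partial_{w}\partial_{\bar w}G&=\sum_{i,j}|a_{ij}|^2\Big(\sigma_j+z_iz_j\frac{z_i^{u-1}-z_j^{u-1}}{z_i-z_j}\Big)-u|\alpha|^2\\
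&=\sum_{i,j}|b_{ij}|^2\,\sigma_i\,g(\sigma_j/\sigma_i),\qquad\text{where}\quad g(r)=\frac{r^\theta(1-r)}{1-r^\theta},\quad\theta=\frac1u .
\end{align*}
Quotients are understood by continuity. In the second line we used $g(1)=u$ to absorb $u|\alpha|^2$ into the diagonal terms.

The function $g$ is convex on $[0,\infty)$, because $\theta\ge1$. Indeed, for $r=e^{2y}\ne1$,
\[
g''(r)=\frac{2\theta\,r^{3(\theta-1)/2}}{(r^\theta-1)^3}\Big((\theta-1)\sinh((\theta+1)y)-(\theta+1)\sinh((\theta-1)y)\Big)\ge0,
\]
since $\sinh(s)/s$ is even and increases with $|s|$.

Extend the eigenbasis to a basis of the range of $\Pi_{K+1}$, and put $\sigma_j=0$ for the new indices. As $g(0)=0$, we may let $j$ run over the larger basis. Then
\[
\sum_{i,j}|b_{ij}|^2\sigma_i=\Tr\sigma bb^*=\nu+1,\qquad\sum_{i,j}|b_{ij}|^2\sigma_j=\nu .
\]
Jensen's inequality yields $\partial_w\partial_{\bar w}G\ge\Xi(\nu)$, where $\Xi(\nu)=(\nu+1)g\big(\frac\nu{\nu+1}\big)$. The function $\Xi$ is convex because $g$ is, and $\Xi(\n(s))=\n(s/u)$ for $s>0$. Its tangent at $\n(u\gamma_k)$ gives
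\begin{equation}\label{dw}
\partial_{w_k}\partial_{\bar w_k}G\ge\n(\gamma_k)+\frac{\n'(\gamma_k)}{u\,\n'(u\gamma_k)}\big(\nu_k-\n(u\gamma_k)\big).
\end{equation}

\smallskip
\emph{Step 3: the flow.} Multiply \eqref{dw} by $v_k'(u)=\gamma_k\n'(u\gamma_k)/\n'(\gamma_k)>0$, sum over $k$, and add \eqref{du}. The terms in $\nu_k$ cancel, and we are left with
\begin{equation}\label{sub}
\partial_uG+\sum_kv_k'(u)\,\partial_{w_k}\partial_{\bar w_k}G\ge\frac{d}{du}\sum_k\Big(\n(\gamma_k)v_k(u)-\frac1u\log(1-e^{-u\gamma_k})\Big).
\end{equation}
Let $w(u)$ have independent rotation invariant Gaussian coordinates with $\E|w_k(u)|^2=v_k(u)$. By the heat equation, $\frac{d}{du}\E\,G(u,w(u))$ is the expectation of the left side of \eqref{sub} at $w(u)$. Integrating over $[p,1]$ gives
\[
\E\,G(1,w(1))-G(p,0)\ge\sum_k\Big(\n(\gamma_k)v_k(1)-\log(1-e^{-\gamma_k})+\frac1p\log(1-e^{-\beta_k})\Big).
\]
By \eqref{start} and \eqref{end}, this is \eqref{one}.
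\end{proof}

\subsection{Second key lemma}
Here there is one mode. Define
\[
\cL_b(X)=\sum_{k\ge0}\frac{b^k}{k!}a^kX(a^*)^k,\qquad\cA_c(X)=\sum_{k\ge0}\frac{c^k}{k!}(a^*)^kXa^k,\qquad\cS_d(X)=d^{N/2}Xd^{N/2}.
\]
These maps satisfy
\begin{equation}\label{comm}
\cS_d\cA_c=\cA_{dc}\cS_d,\qquad\cL_b\cS_d=\cS_d\cL_{db}.
\end{equation}
For $0<\ell<1$, $\cS_\ell\cL_{1-\ell}$ is the quantum-limited attenuator of transmissivity $\ell$, and $\ell\,\cA_{1-\ell}\cS_\ell$ is the quantum-limited amplifier of gain $1/\ell$; see \cite{ISS}.

For a positive finite matrix $Y$, let $Y^\downarrow$ be the diagonal matrix that lists its eigenvalues in nonincreasing order. We use two known results.
\begin{enumerate}[(a)]
\item If $\Psi$ is such an attenuator followed by such an amplifier, then $\Psi(Y)$ is majorized by $\Psi(Y^\downarrow)$ \cite{DTG}. Hence $\|\Psi(Y)\|_q\le\|\Psi(Y^\downarrow)\|_q$ for $q\ge1$, and the reverse holds for $0<q\le1$.
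\item Let $Y,B$ be positive matrices and $p>0$. Among all unitary conjugates of $Y$, the norm $\|B^{1/2}YB^{1/2}\|_p$ is largest when $Y$ commutes with $B$ and their eigenvalues are ordered alike. It is smallest when they commute and are ordered oppositely. This follows from the Gel'fand--Naimark inequalities \cite[Section III.4]{Bh}.
\end{enumerate}

Fix $b,d>0$ and $0<c<1$, and put
\[
\Phi=\cA_c\cS_d\cL_b,\qquad\psi(r)=c+\frac{dr}{1-br},\qquad\psi_*(w)=b+\frac{dw}{1-cw},\qquad\lambda=\psi_*(1).
\]
We identify a diagonal operator with its sequence of entries $(X_j)$ and with the series $\sum X_jw^j$. The definitions give
\begin{equation}\label{gen}
\Phi(X)(w)=\frac1{1-cw}\sum_jX_j\,\psi_*(w)^j .
\end{equation}
Moreover
\begin{equation}\label{sym}
(1-cw)(1-r\psi_*(w))=(1-br)(1-w\psi(r)).
\end{equation}
Hence $\Phi(r^N)=(1-br)^{-1}\psi(r)^N$ when $br<1$, while all entries are infinite otherwise. In particular $\|\Phi(r^N)\|_q<\infty$ exactly when $\lambda r<1$.

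\begin{lemma}\label{key2}
Let $p,q>0$, and let $F(r)=\|\Phi(r^N)\|_q/\|r^N\|_p$ for $0\le r<1$. Let $X$ be a positive finite matrix.
\begin{enumerate}[\rm(i)]
\item If $q\le1$, then $\|\Phi(X)\|_q\ge(\inf F)\,\|X\|_p$.
\item If $q\ge1$ and $\lambda\le1$, then $\|\Phi(X)\|_q\le(\sup F)\,\|X\|_p$.
\end{enumerate}
\end{lemma}

\begin{proof}
We prove (i). If $\lambda<1$, then $F(r)\to0$ as $r\to1$ and there is nothing to prove. So let $\lambda\ge1$ and $M=\inf F$.

\smallskip
\emph{Step 1: reduction to diagonal $X$.} By \eqref{comm} and the identity $d/\lambda=(1-c)(1-b/\lambda)$,
\[
\Phi\cS_{1/\lambda}=(\cA_c\cS_{1-c})(\cS_{1-b/\lambda}\cL_{b/\lambda}).
\]
This is a multiple of a channel as in (a). Put $X^\sharp=\cS_{1/\lambda}\big((\cS_\lambda X)^\downarrow\big)$. Then $\|\Phi(X)\|_q\ge\|\Phi(X^\sharp)\|_q$ by (a), and $\|X\|_p\le\|X^\sharp\|_p$ by (b) with $B=\lambda^{-N}$. We may thus assume that $X$ is diagonal.

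\smallskip
\emph{Step 2: a recursion.} Let $\tilde X=(X_1,X_2,\dots)$, $Y=\Phi(X)$, $\tilde Y=\Phi(\tilde X)$ and $Z=Y-b\tilde Y$. By \eqref{gen}, $Z=(X_0+dw\tilde Y)/(1-cw)$. So these sequences are nonnegative, they decay exponentially, and
\[
Y=b\tilde Y+Z,\qquad Z=X_0+w\,(cZ+d\tilde Y).
\]
The reverse Minkowski inequality gives
\begin{equation}\label{mink}
\|Y\|_q\ge b\|\tilde Y\|_q+\|Z\|_q,\qquad\|Z\|_q^q\ge X_0^q+\big(c\|Z\|_q+d\|\tilde Y\|_q\big)^q .
\end{equation}
For $(\alpha,y)\ne(0,0)$ with $\alpha,y\ge0$, the function $(\alpha/z)^q+(c+dy/z)^q$ decreases from $\infty$ to $c^q<1$ on $z>0$. Let $z(\alpha,y)$ be the point where it equals $1$, and put $\Gamma(\alpha,y)=by+z(\alpha,y)$ and $\Gamma(0,0)=0$. The function $\Gamma$ is nondecreasing in each variable and homogeneous of degree one, and $\Gamma(0,y)=\lambda y$. By \eqref{mink},
\begin{equation}\label{rec}
\|\Phi(X)\|_q\ge\Gamma\big(X_0,\|\Phi(\tilde X)\|_q\big).
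\end{equation}
For $X=\alpha r^N$ with $\lambda r<1$, the sequences $Y,\tilde Y,Z$ are proportional, so \eqref{rec} is an equality.

\smallskip
\emph{Step 3: induction.} We claim that
\begin{equation}\label{bell}
\Gamma(\alpha,rM)\ge M\qquad\text{whenever }\alpha^p+r^p=1 .
\end{equation}
If $\lambda r\ge1$, then $\Gamma(\alpha,rM)\ge\lambda rM\ge M$. Otherwise $r<1$ and $\|\alpha r^N\|_p=1$. The equality case of \eqref{rec} shows that $y=F(r)\ge M$ satisfies $y=\Gamma(\alpha,ry)$. Hence
\[
\Gamma(\alpha,rM)\ge\Gamma(\alpha M/y,rM)=M .
\]
Now argue by induction on the length of $X$, starting from $X=0$. If $\|X\|_p=1$, put $r=\|\tilde X\|_p$. The induction hypothesis, \eqref{rec} and \eqref{bell} give $\|\Phi(X)\|_q\ge\Gamma(X_0,rM)\ge M$.

\smallskip
For (ii), take $M=\sup F$, which we may assume finite. Since $\lambda\le1$ and $q\ge1$, both comparisons in Step 1 reverse, and so do \eqref{mink} and \eqref{rec}. The reverse of \eqref{bell} follows for $r<1$ from $y=F(r)\le M$, and for $r=1$ from $\Gamma(0,M)=\lambda M$. The same induction concludes.
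\end{proof}

\section{Proof of Theorem \ref{holder}}\label{s4}

\begin{proof}[Proof of Theorem \ref{holder}]
Assume \eqref{cov}. Let $\xi=(\xi_1,\dots,\xi_l)$ be a centered Gaussian vector with covariance $V-\bigoplus_jV_j^{(p_j)}$. Comparing characteristic functions, we find
\[
\varrho=\E\,\bigotimes_j\rho_j^{(p_j)}[\xi_j].
\]
Each $\xi_j$ has covariance $V_j-V_j^{(p_j)}$. For nonzero $x_j\ge0$, Jensen's inequality and Lemma \ref{key1} give
\[
\log\Tr\big(\varrho\,(x_1\otimes\dots\otimes x_l)\big)\ge\sum_j\E\log\Tr\big(\rho_j^{(p_j)}[\xi_j]\,x_j\big)\ge\sum_j\log\|x_j\|_{p_j,\rho_j}.
\]

Conversely, suppose that \eqref{RH} holds with a constant $c>0$ on the right. Take $x_j=\min\{e^{R(\zeta_j)},k\}$ and let $k\to\infty$. With $\zeta=(\zeta_1,\dots,\zeta_l)$, monotone convergence and Lemma \ref{exp} give
\[
\tfrac12\zeta^\T V\zeta\ge\log c+\tfrac12\sum_j\zeta_j^\T V_j^{(p_j)}\zeta_j .
\]
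Scaling $\zeta$ yields \eqref{cov}.
\end{proof}

\begin{proof}[Proof of Corollary \ref{channel}]
Note that $0<q'<1$. By Lemma \ref{dual}, \eqref{R} with a constant $c$ is equivalent to
\[
\langle y,Tx\rangle_\rho\ge c\,\|y\|_{q',\rho}\|x\|_{p,\rho}
\]
for all strictly positive $x,y$. By Lemma \ref{basic}(i), it is the same to require this for all $x,y\ge0$. Apply Theorem \ref{holder} to the state in \eqref{choi}. The inequality holds with $c=1$ if \eqref{block} is positive semidefinite, and with no $c>0$ otherwise. Since $D_{q'}>0$, this condition reads $D_p-A^\T D_qA\ge0$, which is \eqref{crit}.

For the last assertion choose $q_0<\min\{q,0\}$ and $\max\{p,0\}<p_0<1$. Since $D_{p_0}>0$ and $A_t\to0$, \eqref{crit} holds for $(p_0,q_0)$ and all large $t$. By Lemma \ref{basic}(ii),
\[
\|T_tx\|_{q,\rho}\ge\|T_tx\|_{q_0,\rho}\ge\|x\|_{p_0,\rho}\ge\|x\|_{p,\rho}.\qedhere
\]
\end{proof}

\section{Proof of Theorem \ref{thermal}}\label{s5}

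In this section $\tau_1=\tau_2$ and $t>0$. Put $\bar n=\mu/(1-\mu)$ and $v=(1-\eta)\bar n$, so that $\kappa(s)=1-v(s-1)$. Comparing actions on Weyl operators, the predual of $T_t$ is the quantum-limited attenuator of transmissivity $\eta/(1+v)$ followed by the quantum-limited amplifier of gain $1+v$. Taking adjoints,
\[
T_t=\frac{\cA_{c_0}\cS_{d_0}\cL_{b_0}}{1+v},\qquad b_0=\frac v{1+v},\quad c_0=1-\frac\eta{1+v},\quad d_0=\frac\eta{(1+v)^2}.
\]
For $p,q>0$, \eqref{comm} gives $\cS_{\mu^{1/q}}T_t\cS_{\mu^{-1/p}}=\Phi/(1+v)$, where $\Phi$ has the parameters
\[
b=\mu^{-1/p}b_0,\qquad c=\mu^{1/q}c_0,\qquad d=\mu^{1/q-1/p}d_0 .
\]
Hence $\|T_tx\|_{q,\rho}/\|x\|_{p,\rho}$ is a fixed multiple of $\|\Phi(X)\|_q/\|X\|_p$, where $X=\cS_{\mu^{1/p}}x$. The operator $X=r^N$ corresponds to $x=s^N$ with $r=\mu^{1/p}s$. Defining $T_t(s^N)$ as an increasing limit over truncations, we have
\begin{equation}\label{geo}
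T_t(s^N)=\frac{\hat s^N}{\kappa(s)},\qquad\hat s=1+\frac{\eta(s-1)}{\kappa(s)},\qquad\text{if }\kappa(s)>0 .
\end{equation}
If $\kappa(s)\le0$, all entries are infinite.

\begin{proof}[Proof of Theorem \ref{thermal}]
(i) By Lemma \ref{basic}(i) and the normality of $T_t$, \eqref{R} is equivalent to the same inequality for positive finite matrices. This in turn is equivalent to the inequality for $x=s^N$, $0\le s<\mu^{-1/p}$. One direction is Lemma \ref{key2}(i), and the other is monotone convergence. Now
\[
\|s^N\|_{p,\rho}^{-p}=\frac{1-\mu s^p}{1-\mu}.
\]
By \eqref{geo}, $\|T_t(s^N)\|_{q,\rho}^{-q}$ equals the left side of \eqref{two} when $\kappa(s)$ and that side are both positive. In all other cases $\|T_t(s^N)\|_{q,\rho}=\infty$. This proves (i).

(ii) The map $T_t$ is symmetric for $\langle\cdot,\cdot\rangle_\rho$. By Lemma \ref{dual}, both inequalities are therefore equivalent to $\langle y,T_tx\rangle_\rho\ge\|y\|_{q',\rho}\|x\|_{p,\rho}$ for all strictly positive $x,y$. Note that $0<p'\le q'<1$.

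(iii) Put $s=1+\varepsilon$ in \eqref{two}, take logarithms and divide by $q$. Each side has the form
\[
\log(1-\bar n\varepsilon)+\tfrac12\bar n(\bar n+1)\,h\,\varepsilon^2+O(\varepsilon^3),
\]
with $h=(1-q)\eta^2$ on the left and $h=1-p$ on the right. Hence $(1-q)\eta^2\le1-p$. On the other hand,
\[
\phi(p)=-e^{-\beta/2}\,\frac{1-e^{-\beta(1/p-1)}}{1-e^{-\beta/p}},
\]
so $\phi(p)/\phi(q)\to1$ as $\beta\to\infty$. For large $\beta$, the value $\eta=\phi(p)/\phi(q)$ thus violates this necessary condition.
\end{proof}

The second part of Lemma \ref{key2} recovers the known forward inequality.

\begin{proposition}[{cf.\ \cite[Proposition 4.4]{LWW}}]\label{fwd}
Let $\tau_1=\tau_2$ and $1<p\le q$. If $\eta\le\phi(p)/\phi(q)$, then \eqref{H} holds.
\end{proposition}

\begin{proof}
We first check that $\lambda\le1$. For $0\le s<1/\mu$ we have $\kappa(s)>0$ and $1-\mu\hat s=(1-\mu s)/\kappa(s)$. Hence the increasing function $U(s)=(s-1)/(1-\mu s)$ on $[0,1/\mu)$ satisfies $U(\hat s)=\eta U(s)$. Also $U(\mu^{-1/p})=\mu^{-1/2}/\phi(p)$. At $s=\mu^{-1/p}$ the hypothesis therefore gives $\hat s\le\mu^{-1/q}$. Thus $b<1$ and $\psi(1)\le1$, that is, $d\le(1-b)(1-c)$. This means $\lambda\le1$.

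Next we locate the maximum of $F$. We have
\[
\log F(r)=-\log(1-br)-\tfrac1q\log(1-\psi(r)^q)+\tfrac1p\log(1-r^p).
\]
Differentiate the logarithm of \eqref{sym} in $r$ and then put $w=\psi(r)^{q-1}$. This gives
\[
\frac{F'(r)}{F(r)}=\frac{\psi_*(w)}{1-r\psi_*(w)}-\frac{r^{p-1}}{1-r^p}.
\]
So $F'(e^y)$ has the sign of
\[
h(y)=\log\psi_*\big(\psi(e^y)^{q-1}\big)-(p-1)y .
\]
Since $\psi$ and $\psi_*$ are power series with nonnegative coefficients, $h$ is convex on $(-\infty,0]$. Moreover $h(0)\le0$.

At $s=1$, both $\log\|s^N\|_{p,\rho}$ and $\log\|T_t(s^N)\|_{q,\rho}$ have derivative $\bar n$. Hence $h(y_0)=0$ for $e^{y_0}=\mu^{1/p}$. By convexity, $h\ge0$ to the left of $y_0$ and $h\le0$ on $[y_0,0]$. So $F$ is maximal at the point corresponding to $x=1$, and Lemma \ref{key2}(ii) gives \eqref{H} for positive finite matrices.

For an arbitrary finite matrix $X$, apply $\Phi$ entrywise to $\big(\begin{smallmatrix}|X^*|&X\\X^*&|X|\end{smallmatrix}\big)\ge0$. This gives $\|\Phi(X)\|_q^2\le\|\Phi(|X|)\|_q\|\Phi(|X^*|)\|_q$, and hence \eqref{H} for all finite matrices. Lemma \ref{basic}(i) extends it to all $x$.
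\end{proof}

\section{Proof of Theorem \ref{main}}\label{s6}

For a Ko--Park semigroup, $D_p=-\phi(p)I_2/(2\sinh(\beta/2))$ and $\|A_t\|=e^{-\tau t}$.

\subsection{Upper bound for the optimal time}
Assume \eqref{time}. If $q<0<p<1$, then \eqref{time} is exactly \eqref{crit}, and Corollary \ref{channel} gives \eqref{R}.

Let $1<p\le2\le q$. By \cite[Theorem 5.2]{KP} (see \cite[Section 2]{SXZ}), $L_2(\rho)$ has an orthonormal basis $(f_{ij})_{i,j\ge0}$, depending only on $\beta$, with
\[
T_tf_{ij}=e^{-t(i\tau_1+j\tau_2)}f_{ij}.
\]
Let $(T^\circ_s)$ be the thermal semigroup with both rates equal to $1$, so that $T^\circ_sf_{ij}=e^{-s(i+j)}f_{ij}$. Define $s_1,s_2\ge0$ by $e^{2s_1}=\phi(p')$ and $e^{2s_2}=\phi(q)$. Then \eqref{time} says that $\tau t\ge s_1+s_2$. The Cauchy--Schwarz inequality in this basis and Proposition \ref{fwd} give
\[
|\langle y,T_tx\rangle_\rho|\le\|T^\circ_{s_2}y\|_{2,\rho}\,\|T^\circ_{s_1}x\|_{2,\rho}\le\|y\|_{q',\rho}\|x\|_{p,\rho}.
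\]
Taking the supremum over $y$ proves \eqref{H}.

\subsection{Lower bound for the optimal time}
For $q<0<p<1$, the proof of Corollary \ref{channel} shows that \eqref{R} with any positive constant forces \eqref{crit}, and hence \eqref{time}.

Let $1<p\le2\le q$, and suppose that \eqref{H} holds with a constant $M$. By \eqref{choi} and H\"older's inequality,
\[
\Tr\varrho_{T_t}(y\otimes x)\le M\|y\|_{q',\rho}\|x\|_{p,\rho}\qquad(x,y\ge0).
\]
Test this on the operators of Lemma \ref{exp} and scale $\zeta$, as in Section \ref{s4}. It follows that \eqref{block} is negative semidefinite. Since $D_{q'}<0$, its Schur complement satisfies $D_p-A_t^\T D_qA_t\le0$. This is $e^{-2\tau t}\phi(q)\le\phi(p)$, which is \eqref{time}. \qed

\end{document}
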